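\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Self-trapped beams for the nonlinear Maxwell equations:\\ the exact critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the powers that a self-trapped monochromatic beam can carry in a homogeneous self-focusing dielectric governed by the full Maxwell equations. No scalar or paraxial approximation is made and no symmetry is imposed. For the Kerr law, and for every concave saturation of it, a beam of power $p$ exists if and only if $p$ is strictly larger than the mass of the Townes soliton. The critical power predicted in 1964 by Chiao, Garmire and Townes from a scalar model is therefore exact. We also find the exact range of wave numbers, show that all beams of nearly critical power have the Townes profile, and prove that the classical TE- and TM-modes need more than $3/2$ times the critical power. The proofs use integral identities, a sharp spectral inequality and a mountain pass argument.

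\smallskip
\noindent{\bf Keywords}: nonlinear Maxwell equations, self-trapping, critical power, Townes soliton, normalized solution.

\smallskip\noindent
{\bf 2020 Mathematics Subject Classification:} 35Q61, 78A60, 35J62, 58E05.
\end{abstract}

\section{Introduction}

Let $\kappa>0$ and consider the planar scalar field equation
\begin{equation}\label{nls}
-\Delta u+\kappa^2u=|u|^2u,\qquad u\in H^1(\R^2).
\end{equation}
Two facts about this equation are classical, see \cite{Kw,We}:\\
(i) up to translations, it has exactly one positive solution $\kappa Q(\kappa x)$; the function $Q$ is called the Townes profile, and the mass $N_c:=\|Q\|_2^2\approx11.70$ of this solution does not depend on $\kappa$;\\
(ii) no nontrivial solution has mass smaller than $N_c$. \smallskip

In 1964, R.Y.~Chiao, E.~Garmire and C.H.~Townes \cite{CGT} used \eqref{nls} to predict that a beam of light can create its own waveguide, and travel without spreading, once its power exceeds a critical value. If $\lambda_0$ is the wavelength in vacuum and $n_0+n_2\mathcal I$ is the refractive index at low intensity $\mathcal I$, this value is
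\begin{equation}\label{pcr}
P_{\rm cr}=\frac{\lambda_0^2}{8\pi^2n_0n_2}\,N_c,
\end{equation}
see \cite{Fi}. However, \eqref{nls} is only an approximation. It ignores the longitudinal component and the divergence of the electric field, and both matter when the width of the beam is comparable with the wavelength. \smallskip

The exact problem reads as follows. We measure lengths in units of $\lambda_0/(2\pi n_0)$, normalize the frequency to $1$, and look for electric and magnetic fields
$$\re\big(E(x)e^{i(kx_3-t)}\big),\qquad \re\big(H(x)e^{i(kx_3-t)}\big),\qquad x=(x_1,x_2),$$
where $k>0$ and $E,H:\R^2\to\CC^3$. Set $\nabla_k:=(\partial_1,\partial_2,ik)$ and let $D(E)$ be the displacement field. Maxwell's equations are then equivalent to $H=-i\nabla_k\times E$ together with
\begin{equation}\label{max}
\nabla_k\times\nabla_k\times E=D(E)\qquad\mbox{in }\R^2.
\end{equation}
The power of the wave is the flux of its Poynting vector through a cross-section,
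\begin{equation}\label{power}
P=\re\int_{\R^2}(E\times\overline H)_3\,dx .
\end{equation}
With the normalization of $D$ adopted below, \eqref{pcr} corresponds to $P=N_c$. The basic question is to decide for which values of $P$ equation \eqref{max} has a solution of finite energy. \smallskip

The rigorous study of \eqref{max} was developed by C.A.~Stuart \cite{St91} for axisymmetric TE-modes, see also \cite{MST}, and by C.A.~Stuart and H.-S.~Zhou \cite{SZ01,SZ10} for axisymmetric TM-modes. In both cases the system reduces to an ordinary differential equation. If the dielectric law is inverted as $E=\gamma(|D|^2/2)D$, then the rescaled magnetic field satisfies
\begin{equation}\label{mag}
\nabla_1\times\Big[\gamma\Big(\frac{|\nabla_1\times H|^2}{2}\Big)\nabla_1\times H\Big]=\lambda H,\qquad\lambda=k^{-2},
\end{equation}
and for a TM-mode $H=u(r)e_\theta$ one has $|\nabla_1\times H|^2=u^2+(u'+u/r)^2$. This is the origin of the scalar model operator
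$$-\dv\Big[\gamma\Big(\frac{u^2+|\nabla u|^2}{2}\Big)\nabla u\Big]+\gamma\Big(\frac{u^2+|\nabla u|^2}{2}\Big)u,$$
which was introduced in \cite{St11} and studied further by L.~Jeanjean and V.D.~R\u adulescu \cite{JR} on bounded domains and by A.~Pomponio and T.~Watanabe \cite{PW} on $\R^N$. \smallskip

Without symmetry, \eqref{max} was first solved by J.~Mederski and W.~Reichel \cite{MR}. For superlinear laws, including the Kerr law, and for a given $k>1$, they found a ground state and infinitely many other solutions. J.~Mederski and J.~Schino \cite{MS} then obtained infinitely many TM-modes for such laws. These results exclude saturation, and they give no information about the power. In the physics literature, narrow vectorial beams have been computed numerically, see for instance \cite{SRV}. As far as we know, it was not known whether an exact beam can exist below the power \eqref{pcr}, nor whether one exists at each power above it. \smallskip

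Two features separate \eqref{max} from \eqref{nls}. First, the curl does not control the gradient, so the Gagliardo--Nirenberg argument behind (ii) does not apply. Secondly, the power is not the square of a norm. It is an indefinite quadratic form which involves derivatives of $E$ as well as the unknown $k$, and so the usual constrained minimization is not available. For saturable laws there is also the problem, already central in \cite{SZ01,St11,JR}, of bounding Palais--Smale sequences. \smallskip

In this paper we answer the question for the Kerr law and its concave saturations: the set of powers of self-trapped beams is exactly the open half-line $(N_c,\infty)$. We also describe the beams near the threshold, and show that they lie outside the axisymmetric theory.

\section{Main results}

We first treat arbitrary beams, and then compare them with axisymmetric ones.

\subsection{Beams without symmetry}

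The medium is described by a function $\chi$ and a number $b$ with the following properties.
\begin{itemize}
\item \textbf{(d1)} $\chi:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing and concave.
\item \textbf{(d2)} $\chi(0)=0$ and $\chi(s)/s\to1$ as $s\to0$.
\item \textbf{(d3)} $0\le b<1/2$.
\end{itemize}
These conditions are assumed throughout the paper. For $\xi\in\CC^3$ let $\xi\cdot\xi=\xi_1^2+\xi_2^2+\xi_3^2$, and set
$$\rho(\xi):=\big((1-b)|\xi|^4+b|\xi\cdot\xi|^2\big)^{1/2},\qquad X(s):=\int_0^s\chi(t)\,dt .$$
The dielectric law is
$$D:=\nabla W,\qquad W(\xi):=\tfrac12|\xi|^2+\tfrac12X(\rho(\xi)),$$
where the gradient is taken in $\CC^3=\R^6$. We write $\chi_\infty:=\sup\chi\in(0,\infty]$ and $k_\infty:=\sqrt{1+\chi_\infty}$.

\begin{example} Conditions (d1)--(d3) cover the following laws.

(i) For $\chi(s)=s$ we get the isotropic Kerr law of Maker and Terhune \cite{MT},
$$D(E)=E+(1-b)|E|^2E+b(E\cdot E)\overline E.$$
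Here $b=1/3$ for a nonresonant electronic response and $b=0$ for electrostriction, see \cite{Bo}.

(ii) For $b=0$ we get $D(E)=(1+\chi(|E|^2))E$, the type of law used in \cite{St91,SZ01}. One may take $\chi(s)=s/(1+\sigma s)$, $(1-e^{-\sigma s})/\sigma$, $\min\{s,\sigma\}$ or $\log(1+s)$, with $\sigma>0$.
\end{example}

A \emph{beam} with wave number $k>0$ is a nonzero distributional solution $E$ of \eqref{max} with finite energy per unit length, that is, with $W(E)\in L^1$ and $\nabla_k\times E\in L^2$. Its power $P$ is given by \eqref{power} and its \emph{action} is
$$J:=\frac12\|\nabla_k\times E\|_2^2-\int_{\R^2}W(E)\,dx.$$
A \emph{ground state} is a beam of least action among all beams with the same wave number.

\begin{thm}\label{thm1}
A beam of power $p$ exists if and only if $p>N_c$. More precisely:
\begin{itemize}
\item[(i)] Every beam satisfies $\ P\ge\sqrt{N_c^2+2N_cJ}\ge kN_c>N_c$.
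\item[(ii)] For every $p>N_c$ there is $k_p\in(1,k_\infty)$ such that ground states with wave number $k_p$ exist and all have power $p$. The map $p\mapsto k_p$ can be chosen strictly increasing, with $k_p\to1$ as $p\to N_c$ and $k_p\to k_\infty$ as $p\to\infty$.
\end{itemize}
\end{thm}

Part (i) applies to all beams, whatever their width, amplitude or polarization. Note also that the threshold depends neither on $b$ nor on the way in which the response saturates. The admissible wave numbers can be identified as well.

\begin{thm}\label{thm2}
A beam with wave number $k$ exists if and only if $1<k<k_\infty$. For each such $k$ there is a ground state.
\end{thm}

In the notation of \eqref{mag}, this is the range $\gamma(\infty)<\lambda<\gamma(0)$. For superlinear laws of power type, such as $\chi(s)=s$, the existence part of Theorem \ref{thm2} is due to \cite{MR}, and for saturable laws symmetric beams go back to \cite{St91,SZ01}. What Theorem \ref{thm2} adds is the existence of ground states under saturation, and the necessity of the condition on $k$ for arbitrary beams. \smallskip

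The next result shows that the Townes soliton describes every beam near the threshold.

\begin{thm}\label{thm3}
Let $E^n$ be beams with wave numbers $k_n$, whose powers tend to $N_c$. Then $\kappa_n:=\sqrt{k_n^2-1}\to0$. Moreover, along a subsequence, there are points $y_n\in\R^2$ and a unit vector $e\in\CC^2\times\{0\}$ such that
$$\kappa_n^{-1}E^n\big(y_n+\kappa_n^{-1}\,\cdot\,\big)\to Q\,e\qquad\mbox{in }L^2(\R^2).$$
If $b>0$, the limit is linearly polarized, that is, $e$ is real up to a phase factor.
\end{thm}

\subsection{Axisymmetric beams}

A field is called \emph{axisymmetric} if, in polar coordinates,
$$E=u_1(r)e_r+u_2(r)e_\theta+u_3(r)e_3$$
with complex-valued $u_1,u_2,u_3$. It is of type TE if $u_1=u_3=0$, and of type TM if $u_2=0$. Beams of these two types are the TE- and TM-modes mentioned in the Introduction. Let
\begin{equation}\label{quot}
q(U):=\frac{(\|\nabla U\|_2^2+\|U\|_2^2)^2}{2\|U\|_4^4},
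\end{equation}
and let $N_1$ be the infimum of $q(u(r)e_r)$ over real $u\in C_0^\infty(0,\infty)\setminus\{0\}$. This is the mass of the first vortex solution of \eqref{nls}. Numerically $N_1\approx4.12\,N_c$, see \cite{Fi}.

\begin{thm}\label{thm4}
The following properties hold.
\begin{itemize}
\item[(i)] Every axisymmetric beam has power $P>\frac32N_c$.
\item[(ii)] For every $p>N_1$ there are a TE-mode and a TM-mode of power $p$.
\end{itemize}
\end{thm}

Thus, for $N_c<p\le\frac32N_c$, self-trapping occurs but no beam is axisymmetric.

\subsubsection*{Comments on the proofs and on the scope of the results}

To prove Theorem \ref{thm1}(i) we regard a beam as a mode of the linear waveguide that it induces, in the spirit of \cite{CGT}. Keller's sharp bound for the lowest eigenvalue of a Schr\"odinger operator, see \cite{Ke}, is then used twice. Applied to the solenoidal part of $E$, it bounds $k$. Applied to the longitudinal component $E_3$, it controls the term by which the Pohozaev identity of \eqref{max} differs from the scalar one. The two estimates add up with no loss in the constant.

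For existence we eliminate gradient fields by a convex minimization, a device taken from \cite{BF,BM,MSS,MR}. As in \cite{JR}, we apply the monotonicity trick of \cite{Je}, so that only exact solutions need to be bounded. The bound comes from the same identities as Theorem \ref{thm1}(i). Finally, the wave number $k_p$ is found by minimizing $d(k)-pk$, where $d(k)$ is the least action. This last idea is borrowed from work on Schr\"odinger equations with prescribed mass \cite{DST,DDGS}; see \cite{MZ} for its use in a quasilinear problem.

We do not study uniqueness or stability. Condition (d3) makes $W$ convex, and it excludes the orientational Kerr effect, for which $b=3/4$. We do not claim that the constant $3/2$ is optimal: the exact threshold for TM-modes may be $N_1$, but this is not proved here.

\begin{notation}
Integrals and function spaces are over $\R^2$, and $\|\cdot\|_p$ is the norm of $L^p$. On $\CC^m$ we use the real scalar product $\ip\xi\eta=\re(\xi\cdot\overline\eta)$. We write $F=(F_\perp,F_3)$ with $F_\perp=(F_1,F_2)$. The operators $\nabla$, $\dv$ and $\Delta$, when applied to functions of $x$, are the planar ones. The letter $C$ denotes positive constants which may change from line to line.
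\end{notation}

\section{Preliminaries}

Let $K(s):=s\chi(s)-X(s)$. By concavity, $\chi(t)\ge(t/s)\chi(s)$ for $0\le t\le s$. Hence $\chi(s)\le s$, $s\chi(s)\le2X(s)$ and $X(2s)\le4X(s)$. Moreover, $\chi$ is $1$-Lipschitz and $K(s)=\int_0^st\chi'(t)\,dt\ge\int_0^s\chi\chi'\,dt$. Therefore
\begin{equation}\label{chi}
\tfrac12\chi(s)^2\le K(s)\le X(s)\le\tfrac12s^2 .
\end{equation}
Note that $|\xi|^2/\sqrt2\le\rho(\xi)\le|\xi|^2$. Set $V(\xi):=\chi(\rho(\xi))$. Differentiating $W$ gives $D(\xi)=\eps(\xi)\xi$, where $\eps(0)$ is the identity and, for $\xi\ne0$,
$$\eps(\xi)\eta:=\eta+\frac{V(\xi)}{\rho(\xi)}\Big((1-b)|\xi|^2\eta+b(\xi\cdot\xi)\overline\eta\Big).$$
The map $\eps(\xi)$ is real-linear and symmetric, and it acts on each component of $\eta$ separately.

\begin{lem}\label{law}
For all $\xi,\eta\in\CC^3$ we have
\begin{gather}
|\eta|^2+(1-2b)V(\xi)|\eta|^2\le\ip{\eps(\xi)\eta}{\eta}\le|\eta|^2+V(\xi)\rho(\eta),\label{L1}\\
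\ip{D(\xi)}{\xi}=2W(\xi)+K(\rho(\xi)),\label{L2}\\
\begin{aligned}
W(\eta)-W(\xi)&\ge\tfrac12\ip{\eps(\xi)\eta}{\eta}-\tfrac12\ip{D(\xi)}{\xi}\\
&=\ip{D(\xi)}{\eta-\xi}+\tfrac12\ip{\eps(\xi)(\eta-\xi)}{\eta-\xi},
\end{aligned}\label{L3}\\
|D(\xi)-D(\eta)|\le C\big(1+V(\xi)+V(\eta)\big)|\xi-\eta|,\label{L4}\\
(1+V(\xi))|\eta|^2\le C\big(W(\xi)+W(\eta)\big).\label{L5}
\end{gather}
If $\xi\ne0$ and equality holds in \eqref{L3} for $\eta=s\xi$ with $s>0$, $s\ne1$, then $V(\xi)=\chi_\infty$.
\end{lem}

\begin{proof}
The quantity
$$(1-b)|\xi|^2|\eta|^2+b\re\big((\xi\cdot\xi)\,\overline{\eta\cdot\eta}\,\big)$$
is at least $(1-2b)|\xi|^2|\eta|^2$. By the Cauchy--Schwarz inequality it is at most $\rho(\xi)\rho(\eta)$, with equality for $\eta=\xi$. This gives \eqref{L1} and \eqref{L2}. Then \eqref{L3} follows from the convexity inequality
$$X(\rho(\eta))-X(\rho(\xi))\ge V(\xi)\big(\rho(\eta)-\rho(\xi)\big).$$
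Equality for $\eta=s\xi$ forces $\chi$ to be constant between $\rho(\xi)$ and $s^2\rho(\xi)$. By (d1), this constant is $\chi_\infty$.

To prove \eqref{L4}, assume that $\xi\neq0$ and $\rho(\eta)\le\rho(\xi)$, so that $|\eta|\le C|\xi|$. We have $D(\xi)=\xi+\frac12V(\xi)\nabla\rho(\xi)$. The map $\nabla\rho$ is Lipschitz, since it is homogeneous of degree one and smooth away from $0$. It remains to observe that, by concavity,
$$\big(V(\xi)-V(\eta)\big)|\nabla\rho(\eta)|\le CV(\xi)\,\frac{\rho(\xi)-\rho(\eta)}{\rho(\xi)}\,|\xi|\le CV(\xi)|\xi-\eta|.$$
Finally, \eqref{L5} follows from $\chi(s)t\le s\chi(s)+t\chi(t)\le2X(s)+2X(t)$.
\end{proof}

In particular, $W$ is strictly convex and $|D(\xi)-\xi|\le V(\xi)|\xi|$. Let $\cL$ be the set of measurable fields $E$ with $W(E)\in L^1$. Since $X(2s)\le4X(s)$, it is a vector space, stable under multiplication by bounded functions. We have $L^2\cap L^4\subset\cL\subset L^2$. From \eqref{chi}, \eqref{L5} and $(V|\xi|)^{4/3}\le V^2+V|\xi|^2$ we get
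\begin{equation}\label{int}
\|V(E)\|_2^2+\|D(E)-E\|_{4/3}^{4/3}\le C\int W(E)\,dx .
\end{equation}

Fix $k>0$. By the Fourier transform, each $E\in L^2$ has a unique $L^2$-orthogonal decomposition
$$E=A+\nabla_k\phi,\qquad\nabla_k\cdot A=0,\qquad\phi\in H^1.$$
We call $A$ the \emph{solenoidal part} of $E$. If $\nabla_k\times E\in L^2$, then $A\in H^1$ and
\begin{equation}\label{helm}
\|\nabla_k\times E\|_2^2=\|\nabla A\|_2^2+k^2\|A\|_2^2,\qquad\nabla_k\times\nabla_k\times E=-\Delta A+k^2A.
\end{equation}
We say that $E\in\cL$ is \emph{charge-free} if $\nabla_k\cdot D(E)=0$ in the sense of distributions. Every beam is charge-free.

\begin{lem}\label{orth}
Let $E\in\cL$ be charge-free. Then $\int\ip{D(E)}{\nabla_k\psi}\,dx=0$ whenever $\psi\in H^1$ and $\nabla_k\psi\in\cL$. If the solenoidal part $A$ of $E$ belongs to $H^1$, then
\begin{equation}\label{solen}
\int\ip{D(E)}{A}\,dx=\int\ip{D(E)}{E}\,dx\le\|A\|_2^2+\int V(E)\rho(A)\,dx-\|E-A\|_2^2 .
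\end{equation}
\end{lem}

\begin{proof}
Let $\psi_j=\omega_j*\psi$, where $\omega_j$ are standard mollifiers. Then $\psi_j\in H^1\cap W^{1,4}$, a space in which $C_0^\infty$ is dense. Since $D(E)\in L^2+L^{4/3}$, the first claim holds for $\psi_j$. By \eqref{L5} and Jensen's inequality,
$$|\ip{D(E)}{\nabla_k\psi_j}|\le C\big(W(E)+\omega_j*W(\nabla_k\psi)\big),$$
and the right-hand side converges in $L^1$. The generalized dominated convergence theorem gives the claim for $\psi$.

If $A\in H^1$, then $E-A\in\cL$, and so $\int\ip{\eps(E)E}{E-A}\,dx=0$. This is the equality in \eqref{solen}. It also implies that
$$\int\ip{\eps(E)A}{A}\,dx=\int\ip{D(E)}{E}\,dx+\int\ip{\eps(E)(E-A)}{E-A}\,dx,$$
and we conclude by \eqref{L1}.
\end{proof}

The following estimate will provide both regularity and compactness.

\begin{lem}\label{comp}
Let $E=A+\nabla_k\phi$ and $E'=A'+\nabla_k\phi'$ be charge-free, with $A,A',\phi,\phi'\in H^1$, and set $w=1+V(E)+V(E')$. If $\zeta\in C_0^\infty$ is real, or if $\zeta\equiv1$, then
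$$\int w\,\zeta^2|E-E'|^2\,dx\le C\int w\,\big(\zeta^2|A-A'|^2+|\nabla\zeta|^2|\phi-\phi'|^2\big)\,dx .$$
\end{lem}

\begin{proof}
Adding \eqref{L3} to the same inequality with $\xi$ and $\eta$ exchanged, and using \eqref{L1}, we find that $\ip{D(E)-D(E')}{E-E'}\ge\frac{1-2b}{2}\,w|E-E'|^2$. For $\psi=\zeta^2(\phi-\phi')$ we have
$$\nabla_k\psi=\zeta^2(E-E')-\zeta G\in\cL,\qquad G:=\zeta(A-A')-2(\phi-\phi')(\nabla\zeta,0).$$
Hence Lemma \ref{orth} and \eqref{L4} give
$$\frac{1-2b}{2}\int w\zeta^2|E-E'|^2dx\le\int\ip{D(E)-D(E')}{\zeta G}\,dx\le C\int w|\zeta||E-E'||G|\,dx .$$
The left-hand side is finite by \eqref{L5}, and the Cauchy--Schwarz inequality ends the proof.
\end{proof}

We close this section with three known results. The first one is the sharp Gagliardo--Nirenberg inequality \cite{We},
\begin{equation}\label{GN}
\|F\|_4^4\le\frac{2}{N_c}\|\nabla F\|_2^2\,\|F\|_2^2,\qquad F\in H^1(\R^2,\CC^m).
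\end{equation}
The vector case follows from the scalar one because $|\nabla|F||\le|\nabla F|$. The non-negative scalar optimizers are the functions $cQ(\mu(\cdot-y))$, see \cite{We,Kw}, and
$$\|\nabla Q\|_2^2=\|Q\|_2^2=\tfrac12\|Q\|_4^4=N_c .$$
The second one combines \cite[Lemma I.1]{Li} with the compactness lemma of \cite{Str}.

\begin{prop}\label{lions}
Let $(F^n)$ be bounded in $H^1$, with $\liminf\|F^n\|_4>0$. After suitable translations, a subsequence converges weakly in $H^1$ to a nonzero limit. If the functions $|F^n|$ are radial, no translations are needed.
\end{prop}

The third one is the monotonicity trick, \cite[Theorem 1.1]{Je}.

\begin{thm}\label{trick}
Let $\mathcal A$ and $\mathcal B\ge0$ be $C^1$ functionals on a Banach space, with $\mathcal A(v)\to\infty$ as $\|v\|\to\infty$. Let $\mathcal F_\mu=\mathcal A-\mu\mathcal B$, where $\mu$ ranges over an interval of $(0,\infty)$. Suppose that there are points $v_1,v_2$ such that, for each $\mu$,
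$$c_\mu:=\inf_\sigma\max_{t\in[0,1]}\mathcal F_\mu(\sigma(t))>\max\{\mathcal F_\mu(v_1),\mathcal F_\mu(v_2)\},$$
the infimum being taken over continuous paths from $v_1$ to $v_2$. Then, for almost every $\mu$, the functional $\mathcal F_\mu$ has a bounded Palais--Smale sequence at the level $c_\mu$.
\end{thm}

\section{Lower bounds for the power}

This section contains the proofs of Theorems \ref{thm1}(i), \ref{thm3} and \ref{thm4}(i). Let $E$ be a beam with wave number $k$, power $P$, action $J$ and solenoidal part $A$. We write $D$, $V$, $X$, $K$ for $D(E)$, $V(E)$, $X(\rho(E))$, $K(\rho(E))$, and we set
$$\Lambda:=\frac{2J}{N_c},\qquad Y:=kE_\perp+i\nabla E_3,\qquad Z:=\partial_1E_2-\partial_2E_1 .$$
A direct computation gives
\begin{equation}\label{YZ}
\nabla_k\times E=(-iY_2,iY_1,Z),\qquad P=\int\ip{E_\perp}{Y}\,dx .
\end{equation}
Since $\dv A_\perp=-ikA_3$ and $\partial_1A_2-\partial_2A_1=Z$, we also have
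\begin{equation}\label{Aperp}
\|\nabla A_\perp\|_2^2=\|Z\|_2^2+k^2\|A_3\|_2^2 .
\end{equation}

\begin{lem}\label{ident}
Every beam satisfies
\begin{gather}
kP=\|E\|_2^2+\int X\,dx,\label{I1}\\
N_c\Lambda=\int K\,dx=\|Z\|_2^2+\int\ip{D_3}{E_3}\,dx,\label{I2}\\
(k^2-1)\|E_\perp\|_2^2=\int X\,dx+\|\nabla E_3\|_2^2-\int\ip{D_3-E_3}{E_3}\,dx.\label{I3}
\end{gather}
\end{lem}

\begin{proof}
Proposition \ref{app} in the Appendix shows that $E\in H^1$, $D\in L^2$ and $kP=2\int W(E)\,dx$. The last identity is \eqref{I1}. Testing \eqref{max} with $E$ gives $\|\nabla_k\times E\|_2^2=\int\ip DE\,dx$, and so $2J=\int K\,dx$ by \eqref{L2}. Testing with $(E_\perp,0)$ and with $(0,0,E_3)$ gives
$$kP+\|Z\|_2^2=\int\ip{D_\perp}{E_\perp}\,dx,\qquad\int\ip{Y}{i\nabla E_3}\,dx=\int\ip{D_3}{E_3}\,dx .$$
The first of these, together with $\int\ip DE\,dx=kP+\int K\,dx$, proves \eqref{I2}. The second one yields
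\begin{align*}
kP&=k^2\|E_\perp\|_2^2+\int\ip{Y-i\nabla E_3}{i\nabla E_3}\,dx\\
&=k^2\|E_\perp\|_2^2+\int\ip{D_3}{E_3}\,dx-\|\nabla E_3\|_2^2 .
\end{align*}
Comparing with \eqref{I1}, we obtain \eqref{I3}.
\end{proof}

Since $\eps(E)$ acts on each component separately, \eqref{L1} with $\eta=(0,0,E_3)$ shows that
\begin{equation}\label{third}
0\le\ip{D_3-E_3}{E_3}\le V|E_3|^2 .
\end{equation}
It then follows from \eqref{I2} and \eqref{chi} that
\begin{equation}\label{Lam}
0<\tfrac12\|V\|_2^2\le N_c\Lambda\le\int X\,dx,\qquad\|E_3\|_2^2\le N_c\Lambda .
\end{equation}
Combining \eqref{Lam} with \eqref{GN}, we get Keller's inequality in the following form: for all $F\in H^1$,
\begin{equation}\label{keller}
\int V|F|^2dx\le\|V\|_2\|F\|_4^2\le2\sqrt\Lambda\,\|\nabla F\|_2\|F\|_2\le\|\nabla F\|_2^2+\Lambda\|F\|_2^2 .
\end{equation}

\begin{lem}\label{range}
Every beam satisfies $A\ne0$ and
\begin{equation}\label{mode}
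\|\nabla A\|_2^2+(k^2-1)\|A\|_2^2+\|E-A\|_2^2\le\int V\rho(A)\,dx\le\int V|A|^2dx .
\end{equation}
Moreover, $1<k<k_\infty$ and $k^2-1\le\Lambda$.
\end{lem}

\begin{proof}
By \eqref{helm}, $\|\nabla A\|_2^2+k^2\|A\|_2^2=\int\ip DE\,dx>0$. Hence $A\ne0$, and \eqref{mode} follows from \eqref{solen}. Now \eqref{mode} and \eqref{keller} give $k^2-1\le\Lambda$. Since $V\le\chi_\infty$ and $\|\nabla A\|_2>0$, \eqref{mode} also gives $k<k_\infty$. Finally, inserting \eqref{I2} in \eqref{I3}, we find
$$(k^2-1)\|E_\perp\|_2^2=\int(X-K)\,dx+\|Z\|_2^2+\|E_3\|_2^2+\|\nabla E_3\|_2^2 .$$
Here $X\ge K$ by \eqref{chi}. Since $\Lambda>0$, \eqref{I2} shows that $Z$ and $E_3$ cannot both vanish. Therefore $k>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
We use \eqref{Lam}, then \eqref{I3} and \eqref{third}, and then \eqref{keller} with $F=E_3$. This gives
\begin{equation}\label{key}
N_c\Lambda\le\int X\,dx\le(k^2-1)\|E_\perp\|_2^2+\Lambda\|E_3\|_2^2 .
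\end{equation}
As $k^2-1\le\Lambda$ and $\Lambda>0$, it follows that
\begin{equation}\label{mass}
\|E\|_2^2\ge N_c .
\end{equation}
By \eqref{I1} and \eqref{Lam}, $kP\ge N_c(1+\Lambda)$. Since $1<k\le\sqrt{1+\Lambda}$, we conclude that
$$P\ge N_c\sqrt{1+\Lambda}\ge kN_c>N_c,$$
and $N_c\sqrt{1+\Lambda}=\sqrt{N_c^2+2N_cJ}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm1}(i) gives $\Lambda_n\to0$ and $k_n\to1$. From \eqref{mass} and \eqref{I1} we get $\|E^n\|_2^2\to N_c$, and from \eqref{Lam} we get $\|E^n_3\|_2\to0$. Dividing \eqref{key} by $\Lambda_n$ and recalling that $\kappa_n^2\le\Lambda_n$, we see that $\vartheta_n:=\sqrt{\Lambda_n}/\kappa_n\to1$. Also, by \eqref{mode} and \eqref{keller},
$$\|E^n-A^n\|_2^2\le\Lambda_n\|A^n\|_2^2\to0 .$$
It is therefore enough to study $U^n:=\kappa_n^{-1}A^n(\kappa_n^{-1}\,\cdot\,)$. This rescaling preserves the $L^2$ norm, so $\|U^n\|_2^2\to N_c$ and $\|U_3^n\|_2\to0$. By \eqref{mode}, \eqref{Lam} and \eqref{GN},
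\begin{equation}\label{chain}
\begin{aligned}
\|\nabla U^n\|_2^2+\|U^n\|_2^2&\le\vartheta_n\sqrt{2N_c}\,\|\rho(U^n)\|_2\\
&\le\vartheta_n\sqrt{2N_c}\,\|U^n\|_4^2\le2\vartheta_n\|\nabla U^n\|_2\|U^n\|_2 .
\end{aligned}
\end{equation}
Hence $\|\nabla U^n\|_2/\|U^n\|_2\to1$, and all four members of \eqref{chain} tend to $2N_c$.

By Proposition \ref{lions} we may assume, after translations, that $U^n\to U\neq0$ weakly in $H^1$ and almost everywhere. Let $\alpha=\|U\|_4^2>0$ and $\beta=\lim\|U^n-U\|_4^2$. The Brezis--Lieb lemma \cite{BL} gives $\alpha^2+\beta^2=2N_c$, while \eqref{GN} gives
$$2N_c=\|U\|_{H^1}^2+\lim\|U^n-U\|_{H^1}^2\ge\sqrt{2N_c}\,(\alpha+\beta).$$
Thus $\beta=0$ and $\|U\|_{H^1}^2\ge\sqrt{2N_c}\,\alpha=2N_c$, so that $U^n\to U$ in $H^1$. Consequently
$$\|\nabla U\|_2^2=\|U\|_2^2=\tfrac12\|U\|_4^4=N_c .$$
By the equality case of \eqref{GN}, $|U|$ is a translate of $Q$ and $|\nabla|U||=|\nabla U|$ almost everywhere. Since $|\nabla U|^2=|\nabla|U||^2+|U|^2|\nabla(U/|U|)|^2$, the field $U/|U|$ is a constant unit vector $e$, and its third component is zero. Finally, \eqref{chain} shows that $\rho(e)=1$. For $b>0$ this means that $|e\cdot e|=1$, that is, $e$ is real up to a phase factor.
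\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(i)]
The group $O(2)$ acts on fields by
\begin{equation}\label{action}
(g\star E)(x):=\big(gE_\perp(g^{-1}x),E_3(g^{-1}x)\big),
\end{equation}
and the axisymmetric fields are those fixed by all rotations. This action commutes with taking the solenoidal part. Hence $A$ is axisymmetric when $E$ is.

Let $u(r)=|A_\perp|$. Then $|\nabla A_\perp|^2\ge u'^2+u^2/r^2$. The function $f=u(r)\max\{\cos\theta,0\}$ therefore belongs to $H^1$, and
$$\|f\|_2^2=\tfrac14\|A_\perp\|_2^2,\qquad\|\nabla f\|_2^2\le\tfrac14\|\nabla A_\perp\|_2^2,\qquad\|f\|_4^4=\tfrac3{16}\|A_\perp\|_4^4 .$$
Applying \eqref{GN} to $f$, we see that $A_\perp$ satisfies \eqref{GN} with $3N_c$ in place of $N_c$. As in \eqref{keller}, it follows that
$$\int V|A_\perp|^2dx\le2\sqrt{\Lambda/3}\,\|\nabla A_\perp\|_2\|A_\perp\|_2\le\tfrac12\|\nabla A_\perp\|_2^2+\tfrac23\Lambda\|A_\perp\|_2^2 .$$
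We insert this bound, and \eqref{keller} with $F=A_3$, in \eqref{mode}. Since $\|\nabla A_\perp\|_2^2\ge(k^2-1)\|A_3\|_2^2$ by \eqref{Aperp}, we obtain
$$(k^2-1)\big(\|A_\perp\|_2^2+\tfrac32\|A_3\|_2^2\big)\le\tfrac23\Lambda\|A_\perp\|_2^2+\Lambda\|A_3\|_2^2,$$
that is, $k^2-1\le\frac23\Lambda$. Now \eqref{key} and \eqref{Lam} give
$$N_c\le\tfrac23\|E\|_2^2+\tfrac13\|E_3\|_2^2\le\tfrac23\|E\|_2^2+\tfrac13N_c\Lambda .$$
Using \eqref{I1}, we conclude that
$$kP\ge\|E\|_2^2+N_c\Lambda\ge\tfrac32N_c\big(1+\tfrac13\Lambda\big)>\tfrac32N_c\sqrt{1+\tfrac23\Lambda}\ge\tfrac32N_c\,k,$$
which is the claim.
\end{proof}

The same identities yield the \emph{a priori} bound that is needed in the next section.

\begin{lem}\label{bound}
Every beam satisfies
$$\|\nabla A\|_2^2\le N_c\Lambda(1+\Lambda),\qquad(k^2-1)\|A\|_2\le2\sqrt\Lambda\,\|\nabla A\|_2 .$$
\end{lem}

\begin{proof}
The second inequality follows from \eqref{mode} and \eqref{keller}. For the first one, let $m=\|\nabla A_3\|_2^2+k^2\|A_3\|_2^2$. Since $-\Delta A+k^2A=D$, we have $m=\int\ip{D_3}{A_3}\,dx$. The Cauchy--Schwarz inequality for the form $\eps(E)$, followed by \eqref{L1}, \eqref{keller} and $k>1$, gives
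$$m^2\le\int\ip{D_3}{E_3}\,dx\int(1+V)|A_3|^2dx\le(1+\Lambda)\,m\int\ip{D_3}{E_3}\,dx .$$
By \eqref{Aperp} and \eqref{I2}, $\|\nabla A\|_2^2=\|Z\|_2^2+m\le(1+\Lambda)N_c\Lambda$.
\end{proof}

\section{Existence above the critical power}

We now prove Theorems \ref{thm2}, \ref{thm1}(ii) and \ref{thm4}(ii). To treat them together, we fix one of three classes of fields: all fields, fields of type TE, or fields of type TM. A subscript $*$ refers to the chosen class. In this section, solenoidal parts and charge-free fields are defined with respect to $\nabla_1$.

\subsection{A reduced functional}

Consider the real Hilbert space
$$\cH:=\{A\in H^1(\R^2,\CC^3):\nabla_1\cdot A=0\},\qquad\|A\|^2:=\|\nabla A\|_2^2+\|A\|_2^2,$$
and let $\cH_*$ be its closed subspace of fields in the chosen class. For $A\in\cH$ and $k>1$ we set
$$I(A):=\inf_{\psi\in H^1}\int W(A+\nabla_1\psi)\,dx,\qquad\Phi_k(A):=\frac12\|A\|^2-\frac1{k^2}I(A).$$
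Taking $\psi=0$ and using \eqref{chi}, we see that
\begin{equation}\label{Ibound}
0\le I(A)\le\tfrac12\|A\|_2^2+\tfrac14\|A\|_4^4 .
\end{equation}

\begin{lem}\label{red}
The following properties hold.
\begin{enumerate}
\item[(i)] For each $A\in\cH$ there is exactly one charge-free field $E_A\in\cL$ with solenoidal part $A$, and $I(A)=\int W(E_A)\,dx$.
\item[(ii)] $I\in C^1(\cH)$ and $I'(A)F=\int\ip{D(E_A)}{F}\,dx$. At points of $\cH_*$, the gradient of $\Phi_k$ belongs to $\cH_*$.
\item[(iii)] The formula $E(x)=E_A(kx)$ is a bijection from the nonzero critical points $A\in\cH_*$ of $\Phi_k$ onto the beams of the chosen class with wave number $k$. Moreover,
\begin{equation}\label{JP}
J=\Phi_k(A),\qquad P=2k^{-3}I(A).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The functional $\psi\mapsto\int W(A+\nabla_1\psi)\,dx$ is convex, lower semicontinuous and coercive on $H^1$, and it is finite at $0$. Hence it has a minimizer. Variations in $C_0^\infty$ show that the corresponding field is charge-free; differentiation under the integral is justified by the convexity of $W$. Uniqueness follows from Lemma \ref{comp} with $\zeta\equiv1$.

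(ii) Let $\ell_A(F)=\int\ip{D(E_A)}{F}\,dx$, which defines an element of the dual of $\cH$ by \eqref{int}. The convexity of $W$ and Lemma \ref{orth} give
$$\ell_A(A'-A)\le I(A')-I(A)\le\ell_{A'}(A'-A).$$
So it suffices to show that $A\mapsto\ell_A$ is continuous. Let $A,A'$ lie in a bounded set and let $w=1+V(E_A)+V(E_{A'})$. By \eqref{int} and \eqref{Ibound}, $w-1$ is bounded in $L^2$, and thus $\int w|F|^2dx\le C\|F\|^2$. By \eqref{L4} and Lemma \ref{comp},
$$|\ell_A(F)-\ell_{A'}(F)|\le C\Big(\int w|E_A-E_{A'}|^2dx\Big)^{1/2}\|F\|\le C\|A-A'\|\,\|F\|.$$
The fields of type TM are the fixed points of the action \eqref{action} of $O(2)$. Those of type TE are the fixed points of the action $E\mapsto(\det g)\,g\star E$. Both actions are isometric on $\cH$ and leave $I$ invariant. This proves the statement about the gradient.

(iii) By \eqref{helm}, $A$ is a critical point of $\Phi_k$ if and only if
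\begin{equation}\label{weak}
\int\ip{\nabla_1\times E_A}{\nabla_1\times F}\,dx=k^{-2}\int\ip{D(E_A)}{F}\,dx
\end{equation}
for all $F\in\cH$. Any $F\in H^1$ is the sum of an element of $\cH$ and of a field $\nabla_1\psi\in H^1$, and for the latter both sides of \eqref{weak} vanish by Lemma \ref{orth}. So $A$ is critical if and only if \eqref{weak} holds for all $F\in H^1$, which means that $E_A(k\,\cdot)$ solves \eqref{max}. If $E$ is any beam with wave number $k$, then $E(\cdot/k)$ is charge-free, and by (i) it equals $E_A$, where $A$ is its solenoidal part. The map $A\mapsto E_A$ commutes with both group actions, so it respects the classes. Finally, \eqref{JP} follows by a change of variables from the definition of $J$ and from \eqref{I1}.
\end{proof}

For $k>1$ we define the least action in the chosen class,
$$d(k):=\inf\{\Phi_k(A):A\in\cH_*\setminus\{0\},\ \Phi_k'(A)=0\},$$
with $\inf\emptyset=\infty$. By Lemma \ref{range},
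\begin{equation}\label{dlow}
d(k)\ge\tfrac12N_c(k^2-1)\quad\mbox{for all }k>1,\qquad d(k)=\infty\quad\mbox{for }k\ge k_\infty .
\end{equation}

\subsection{Compactness and the mountain pass level}

\begin{lem}\label{compact}
Let $k_n\to k>1$. Let $(A^n)\subset\cH_*$ be bounded, with $\liminf\|A^n\|>0$ and $\Phi_{k_n}'(A^n)\to0$. Then $\Phi_k$ has a critical point $A\in\cH_*\setminus\{0\}$ such that $\Phi_k(A)\le\liminf\Phi_{k_n}(A^n)$.
\end{lem}

\begin{proof}
We may assume that $\Phi_{k_n}(A^n)$ converges. Write $E^n:=E_{A^n}=A^n+\nabla_1\phi_n$. By \eqref{Ibound}, $\int W(E^n)\,dx$ is bounded. Hence $\phi_n$ is bounded in $H^1$ and, by \eqref{int}, $V(E^n)$ is bounded in $L^2$. From $\Phi_{k_n}'(A^n)A^n\to0$ and \eqref{solen} we get
$$(k_n^2-1)\|A^n\|^2\le\|V(E^n)\|_2\,\|A^n\|_4^2+o(1).$$
Thus $\liminf\|A^n\|_4>0$. By Proposition \ref{lions} we may assume that $A^n\rightharpoonup A\ne0$ in $\cH_*$ and $\phi_n\rightharpoonup\phi$ in $H^1$. Translations are needed only for the class of all fields, since $|A^n|$ is radial in the other two classes.

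Both sequences converge in $L^4_{\rm loc}$. Lemma \ref{comp} then shows that $(E^n)$ is a Cauchy sequence in $L^2_{\rm loc}$. Along a subsequence, $E^n\to E:=A+\nabla_1\phi$ almost everywhere, and $E\in\cL$ by Fatou's lemma. In view of \eqref{int},
$$E^n\rightharpoonup E\ \mbox{ in }L^2,\qquad D(E^n)-E^n\rightharpoonup D(E)-E\ \mbox{ in }L^{4/3}.$$
Therefore $E$ is charge-free, $E=E_A$ and $\Phi_k'(A)=0$. Finally, \eqref{L2} and \eqref{solen} give
$$\Phi_{k_n}(A^n)-\tfrac12\Phi_{k_n}'(A^n)A^n=\frac1{2k_n^2}\int K(\rho(E^n))\,dx,$$
and the same identity holds for $k$ and $A$. Since $K\ge0$, Fatou's lemma ends the proof.
\end{proof}

\begin{lem}\label{lsc}
The function $d:(1,\infty)\to(0,\infty]$ is lower semicontinuous, and the infimum $d(k)$ is attained whenever it is finite.
\end{lem}

\begin{proof}
Let $k_n\to k>1$ and $d(k_n)\to c<\infty$. Choose nonzero critical points $A^n\in\cH_*$ of $\Phi_{k_n}$ with $\Phi_{k_n}(A^n)\to c$. The corresponding beams have bounded actions, and their solenoidal parts with respect to $\nabla_{k_n}$ are $A^n(k_n\,\cdot)$. By Lemma \ref{bound}, $(A^n)$ is bounded in $\cH$. Also $\|A^n\|^2\ge2\Phi_{k_n}(A^n)\ge N_c(k_n^2-1)$. Lemma \ref{compact} now provides a nonzero critical point of $\Phi_k$ in $\cH_*$ at a level not above $c$. This proves lower semicontinuity. The choice $k_n\equiv k$ proves the second statement.
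\end{proof}

\begin{prop}\label{mp}
Let $k>1$ and let $A\in\cH_*$ satisfy $\Phi_k(A)<0$. Then
$$d(k)\le\max_{t\in[0,1]}\Phi_k(tA).$$
\end{prop}

\begin{proof}
For all $l$ close to $k$ we have $l>1$ and $\Phi_l(A)<0$. By \eqref{Ibound},
$$\Phi_l(F)\ge\tfrac12(1-l^{-2})\|F\|^2-C\|F\|^4 .$$
Hence Theorem \ref{trick} applies on $\cH_*$, with $\mu=l^{-2}$, $\mathcal B=I$, $v_1=0$ and $v_2=A$. We obtain numbers $k_n\to k$ such that each $\Phi_{k_n}$ has a bounded Palais--Smale sequence in $\cH_*$ at a level $c_n$ with
$$0<c_n\le\max_{t\in[0,1]}\Phi_{k_n}(tA).$$
By Lemma \ref{red}(ii), it is also a Palais--Smale sequence in $\cH$. It stays away from $0$ because $c_n>0$. Lemma \ref{compact} gives $d(k_n)\le c_n$, and we let $n\to\infty$ using Lemma \ref{lsc}.
\end{proof}

\subsection{Test fields and proof of Theorem \ref{thm2}}

For the class of all fields, let $\cT_*=C_0^\infty(\R^2,\R^2)\setminus\{0\}$. For the classes TE and TM, let $\cT_*$ consist of the planar fields $u(r)e_\theta$, respectively $u(r)e_r$, with real $u\in C_0^\infty(0,\infty)\setminus\{0\}$. Set $N_*:=\inf_{\cT_*}q$, with $q$ as in \eqref{quot}. In the first case $N_*=N_c$, by \eqref{GN} and by approximation of $(Q,0)$. In the other two cases $N_*=N_1$.

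\begin{lem}\label{test}
We have $d(k)<\infty$ for $1<k<k_\infty$, and
$$\limsup_{k\to1^+}\frac{d(k)}{k-1}\le N_* .$$
\end{lem}

\begin{proof}
For $U\in\cT_*$, the field $TU:=(U,i\dv U)$ belongs to $\cH_*$. Set $f_U:=\dv\big(\chi(|U|^2)U\big)$, and note that $|f_U|\le C|U|^2|\nabla U|$. It follows from \eqref{L3} and \eqref{L1} that
$$X(\rho(\eta))\ge X(\rho(\xi))+2\ip{D(\xi)-\xi}{\eta-\xi}.$$
We take $\eta=TU+\nabla_1\psi$ and $\xi=(U,0)$. Since $\xi$ is real, $\rho(\xi)=|U|^2$ and $D(\xi)-\xi=\chi(|U|^2)\xi$. Also $\|\eta\|_2^2\ge\|TU\|_2^2+\|\psi\|_2^2$ by orthogonality. An integration by parts then gives
\begin{align*}
2\int W(TU+\nabla_1\psi)\,dx&\ge\|TU\|_2^2+\|\psi\|_2^2+\int X(|U|^2)\,dx-2\int f_U\re\psi\,dx\\
&\ge\|TU\|_2^2+\int X(|U|^2)\,dx-\|f_U\|_2^2 .
\end{align*}
Taking the infimum over $\psi$, we arrive at
\begin{equation}\label{upper}
2\Phi_k(TU)\le\|\nabla U\|_2^2+\frac1{k^2}\int\Big((k^2-1)|U|^2-X(|U|^2)\Big)dx+R_k(U),
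\end{equation}
where
$$R_k(U):=\|\nabla\dv U\|_2^2+(1-k^{-2})\|\dv U\|_2^2+k^{-2}\|f_U\|_2^2 .$$

Let $1<k<k_\infty$. As $s\to\infty$, the quotient $X(s)/s$ increases to $\chi_\infty>k^2-1$. So the integral in \eqref{upper} is negative if $U$ is a large multiple of a given element of $\cT_*$. Now replace $U$ by $U(\delta\,\cdot)$ and let $\delta\to0$. The integral is multiplied by $\delta^{-2}$, while the other terms stay bounded. Hence $\Phi_k$ takes negative values on $\cH_*$, and $d(k)<\infty$ by Proposition \ref{mp}.

Next, fix $U\in\cT_*$, set
$$h(t):=\frac{t^2}{2}\big(\|\nabla U\|_2^2+\|U\|_2^2\big)-\frac{t^4}{4}\|U\|_4^4,$$
and choose $t_0>0$ with $h(t_0)<0$. Note that $\max h=q(U)/2$. Let $\delta=(1-k^{-2})^{1/2}$ and $U_\delta=\delta U(\delta\,\cdot)$. Then $R_k(tU_\delta)=O(\delta^4)$ uniformly for $t\in[0,t_0]$. By (d2), $X(s)=\frac12s^2(1+o(1))$ as $s\to0$. Therefore \eqref{upper} yields
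$$\Phi_k(t\,TU_\delta)\le\delta^2\big(h(t)+o(1)\big)\qquad\mbox{as }k\to1^+,$$
uniformly for $t\in[0,t_0]$. Proposition \ref{mp}, applied to $t_0TU_\delta$, gives $d(k)\le\delta^2(q(U)/2+o(1))$. Since $\delta^2/(k-1)\to2$ and $U$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The condition $1<k<k_\infty$ is necessary by Lemma \ref{range}. If it holds, then Lemmas \ref{test}, \ref{lsc} and \ref{red}(iii), applied to the class of all fields, provide a ground state.
\end{proof}

\subsection{Choice of the wave number and proof of Theorem \ref{thm1}(ii)}

Ground states are not known to be unique, so their power need not depend continuously on $k$, and an intermediate value argument is not available. We rely instead on the following property.

\begin{lem}\label{ray}
Let $A\ne0$ be a critical point of $\Phi_k$. Then $\Phi_k(sA)<\Phi_k(A)$ for all $s\ge0$ with $s\ne1$, and $\Phi_k(sA)\to-\infty$ as $s\to\infty$.
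\end{lem}

\begin{proof}
For $s,t>0$ we can write $E_{sA}=(s/t)E_{tA}+\nabla_1\psi$, with $\psi\in H^1$ and $\nabla_1\psi\in\cL$. We integrate the inequality in \eqref{L3} with $\xi=E_{tA}$ and $\eta=E_{sA}$. The cross term vanishes by Lemma \ref{orth}, and we obtain
\begin{equation}\label{support}
I(sA)-I(tA)\ge\frac{s^2-t^2}{2t^2}\int\ip{D(E_{tA})}{E_{tA}}\,dx+\frac12\|\nabla_1\psi\|_2^2 .
\end{equation}
Thus $\tau\mapsto I(\sqrt\tau A)$ has a supporting line at each $\tau>0$. It is therefore convex, and $\tau\mapsto\Phi_k(\sqrt\tau A)$ is concave. For $t=1$ the integral in \eqref{support} equals $k^2\|A\|^2$, and so $\Phi_k(sA)\le\Phi_k(A)$.

Suppose that equality holds for some $s>0$ with $s\ne1$. Then $\psi=0$, and \eqref{L3} is an equality almost everywhere for $\xi=E_A$ and $\eta=sE_A$. By the last statement of Lemma \ref{law}, at almost every point either $E_A=0$ or $|E_A|^2\ge V(E_A)=\chi_\infty$. But $E_A\in H^1$ by Proposition \ref{app}. For $0<c<\sqrt{\chi_\infty}$, the function $\min\{|E_A|,c\}$ would then be a nonzero element of $H^1$ taking only the values $0$ and $c$, which is impossible. The inequality is also strict for $s=0$, since $\Phi_k(A)>0$ by \eqref{Lam}. Finally, a concave function on $(0,\infty)$ with a strict maximum at $1$ tends to $-\infty$ at infinity.
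\end{proof}

\begin{prop}\label{select}
Let $p>N_*$. Then $k\mapsto d(k)-pk$ attains its minimum over $(1,\infty)$ at some $k_p\in(1,k_\infty)$. The level $d(k_p)$ is attained, and every beam of the chosen class with wave number $k_p$ and action $d(k_p)$ has power $p$.
\end{prop}

\begin{proof}
The function $m(k):=d(k)-p(k-1)$ is lower semicontinuous by Lemma \ref{lsc}. By \eqref{dlow}, $\liminf_{k\to1^+}m(k)\ge0$ and $m(k)\to\infty$ as $k\to\infty$. By Lemma \ref{test}, $m(k)<0$ for $k$ close to $1$. Hence $m$ attains a negative minimum at some $k_p>1$. Since $d(k_p)$ is finite, it is attained and $k_p<k_\infty$.

Let $A\in\cH_*$ be any critical point of $\Phi_{k_p}$ at the level $d(k_p)$. By Lemma \ref{ray} there is $t_0>1$ with $\Phi_{k_p}(t_0A)<0$. Then $\Phi_k(t_0A)<0$ for $k$ close to $k_p$. Let $t_k$ be a maximum point of $t\mapsto\Phi_k(tA)$ on $[0,t_0]$. As $k\to k_p$, these functions converge uniformly to a function whose only maximum point is $t=1$. Hence $t_k\to1$. Using in turn the minimality of $k_p$, Proposition \ref{mp} and Lemma \ref{ray}, we get
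\begin{align*}
p(k-k_p)&\le d(k)-d(k_p)\le\Phi_k(t_kA)-\Phi_{k_p}(A)\\
&\le\Phi_k(t_kA)-\Phi_{k_p}(t_kA)=\big(k_p^{-2}-k^{-2}\big)I(t_kA).
\end{align*}
We divide by $k-k_p$ and let $k\to k_p$, first from above and then from below. This gives $p=2k_p^{-3}I(A)$, which is the power of the beam by \eqref{JP}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}(ii) and \ref{thm4}(ii)]
Theorem \ref{thm4}(ii) follows from Proposition \ref{select} for the classes TE and TM, where $N_*=N_1$. For the class of all fields $N_*=N_c$, and we obtain the first statement of Theorem \ref{thm1}(ii).

Let $N_c<p<p'$. Adding the two minimality inequalities for $k_p$ and $k_{p'}$, we get $(p'-p)(k_{p'}-k_p)\ge0$. Equality is excluded, since a ground state cannot have two different powers. By Theorem \ref{thm1}(i), $1<k_p\le p/N_c$, so $k_p\to1$ as $p\to N_c$. Finally, for each fixed $k\in(1,k_\infty)$ we have $p(k-k_p)\le d(k)<\infty$. Hence $\liminf_{p\to\infty}k_p\ge k$, and so $k_p\to k_\infty$.
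\end{proof}

\section{Appendix}

The following result was used in Lemmas \ref{ident} and \ref{ray}. Its proof depends only on Section 3 and on the formulas \eqref{YZ}.

\begin{prop}\label{app}
Let $E$ be a beam with wave number $k$. Then $E$ and $B:=\nabla_k\times E$ belong to $H^1$, $D(E)\in L^2$, and
$$kP=2\int W(E)\,dx .$$
\end{prop}

\begin{proof}
Let $A\in H^1$ be the solenoidal part of $E$. By \eqref{helm} and \eqref{int},
$$-\Delta A+k^2A=D(E)\in L^2+L^{4/3}.$$
Hence $A\in H^2+W^{2,4/3}$, and $\nabla A\in L^4$ by the Sobolev embedding. We apply Lemma \ref{comp} with $\zeta\equiv1$ to $E$ and $E(\cdot+y)$, where $y\in\R^2$. This gives
$$\|E(\cdot+y)-E\|_2^2\le C|y|^2\big(\|\nabla A\|_2^2+\|V(E)\|_2\|\nabla A\|_4^2\big).$$
Therefore $E\in H^1$. Since $|D(E)|\le|E|+|E|^3$, it follows that $D(E)\in L^2$, $A\in H^2$ and $B\in H^1$. It also follows that $W(E)\in W^{1,1}$, with $\partial_jW(E)=\ip{D(E)}{\partial_jE}$.

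Let $\zeta\in C_0^\infty$ be real and equal to $1$ near the origin, and set $v(x)=\zeta(x/R)\,x$. The field $F=v_1\partial_1E+v_2\partial_2E$ belongs to $L^2$, and so does
$$\nabla_k\times F=\sum_{j=1}^2\Big(v_j\partial_jB+(\nabla v_j,0)\times\partial_jE\Big).$$
By Plancherel's theorem and \eqref{max}, $\int\ip{B}{\nabla_k\times F}\,dx=\int\ip{D(E)}{F}\,dx$. After integration by parts, this becomes
$$-\frac12\int|B|^2\dv v\,dx+\sum_{j=1}^2\int\ip{B}{(\nabla v_j,0)\times\partial_jE}\,dx=-\int W(E)\dv v\,dx .$$
As $R\to\infty$, the matrix $\nabla v$ stays bounded and converges pointwise to the identity. In the standard basis $e_1,e_2,e_3$ we have $e_1\times\partial_1E+e_2\times\partial_2E=B-ik\,e_3\times E$. Dominated convergence thus yields
$$k\int\ip{B}{ie_3\times E}\,dx=2\int W(E)\,dx .$$
By \eqref{YZ}, $\ip{B}{ie_3\times E}=\ip{Y}{E_\perp}$, so the left-hand side equals $kP$.
\end{proof}

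\begin{thebibliography}{99}
\small

\bibitem{BM} T.~Bartsch, J.~Mederski, Nonlinear time-harmonic Maxwell equations in domains, {\it J. Fixed Point Theory Appl.} {\bf 19} (2017), 959--986.

\bibitem{BF} V.~Benci, D.~Fortunato, Towards a unified field theory for classical electrodynamics, {\it Arch. Ration. Mech. Anal.} {\bf 173} (2004), 379--414.

\bibitem{Bo} R.W.~Boyd, {\it Nonlinear Optics}, 3rd edition, Academic Press, 2008.

\bibitem{BL} H.~Brezis, E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, {\it Proc. Amer. Math. Soc.} {\bf 88} (1983), 486--490.

\bibitem{CGT} R.Y.~Chiao, E.~Garmire, C.H.~Townes, Self-trapping of optical beams, {\it Phys. Rev. Lett.} {\bf 13} (1964), 479--482.

\bibitem{DDGS} C.~De Coster, S.~Dovetta, D.~Galant, E.~Serra, An action approach to nodal and least energy normalized solutions for nonlinear Schr\"odinger equations, arXiv:2411.10317.

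\bibitem{DST} S.~Dovetta, E.~Serra, P.~Tilli, Action versus energy ground states in nonlinear Schr\"odinger equations, {\it Math. Ann.} {\bf 385} (2023), 1545--1576.

\bibitem{Fi} G.~Fibich, {\it The Nonlinear Schr\"odinger Equation: Singular Solutions and Optical Collapse}, Springer, 2015.

\bibitem{Je} L.~Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 129} (1999), 787--809.

\bibitem{JR} L.~Jeanjean, V.D.~R\u adulescu, Nonhomogeneous quasilinear elliptic problems: linear and sublinear cases, arXiv:2002.06813.

\bibitem{Ke} J.B.~Keller, Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation, {\it J. Math. Phys.} {\bf 2} (1961), 262--266.

\bibitem{Kw} M.K.~Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, {\it Arch. Ration. Mech. Anal.} {\bf 105} (1989), 243--266.

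\bibitem{Li} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 223--283.

\bibitem{MT} P.D.~Maker, R.W.~Terhune, Study of optical effects due to an induced polarization third order in the electric field strength, {\it Phys. Rev.} {\bf 137} (1965), A801--A818.

\bibitem{MST} J.B.~McLeod, C.A.~Stuart, W.C.~Troy, An exact reduction of Maxwell's equations, in {\it Nonlinear Diffusion Equations and Their Equilibrium States, 3}, Birkh\"auser, 1992, 391--405.

\bibitem{MR} J.~Mederski, W.~Reichel, Travelling waves for Maxwell's equations in nonlinear and nonsymmetric media, {\it NoDEA Nonlinear Differential Equations Appl.} {\bf 30} (2023); arXiv:2112.15146.

\bibitem{MS} J.~Mederski, J.~Schino, Travelling waves for Maxwell's equations in nonlinear and symmetric media, arXiv:2406.01433.

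\bibitem{MSS} J.~Mederski, J.~Schino, A.~Szulkin, Multiple solutions to a nonlinear curl-curl problem in $\R^3$, {\it Arch. Ration. Mech. Anal.} {\bf 236} (2020), 253--288.

\bibitem{MZ} J.~Mederski, X.~Zeng, Normalized ground state solutions to the nonlinear Born--Infeld problem, arXiv:2611.18361.

\bibitem{PW} A.~Pomponio, T.~Watanabe, Ground state solutions for quasilinear scalar field equations arising in nonlinear optics, arXiv:2004.04957.

\bibitem{SRV} V.E.~Semenov, N.N.~Rozanov, N.V.~Vysotina, Ultranarrow beams of electromagnetic radiation in media with a Kerr nonlinearity, {\it J. Exp. Theor. Phys.} {\bf 89} (1999), 243--248.

\bibitem{Str} W.A.~Strauss, Existence of solitary waves in higher dimensions, {\it Comm. Math. Phys.} {\bf 55} (1977), 149--162.

\bibitem{St91} C.A.~Stuart, Self-trapping of an electromagnetic field and bifurcation from the essential spectrum, {\it Arch. Ration. Mech. Anal.} {\bf 113} (1991), 65--96.

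\bibitem{St11} C.A.~Stuart, Two positive solutions of a quasilinear elliptic Dirichlet problem, {\it Milan J. Math.} {\bf 79} (2011), 327--341.

\bibitem{SZ01} C.A.~Stuart, H.-S.~Zhou, Existence of guided cylindrical TM-modes in a homogeneous self-focusing dielectric, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 18} (2001), 69--96.

\bibitem{SZ10} C.A.~Stuart, H.-S.~Zhou, Existence of guided cylindrical TM-modes in an inhomogeneous self-focusing dielectric, {\it Math. Models Methods Appl. Sci.} {\bf 20} (2010), 1681--1719.

\bibitem{We} M.I.~Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, {\it Comm. Math. Phys.} {\bf 87} (1983), 567--576.

\end{thebibliography}

\end{document}
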